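# Kalikow's predictive generator from Poincaré recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalikow proved that every aperiodic measure-preserving automorphism has a generator, labeled by positive integers, with this property: if the symbol at time −1 is $n$, then the last $n$ symbols determine the symbol at time 0. We give a one-page proof. The partition is defined by a single formula, and the only dynamical input is Poincaré recurrence. No towers or earlier generator theorems are used, and the same partition works in both directions of time. We also prove a Borel version with no exceptional set, and a sharp form of Kalikow's variant in which the future says little about the past.

## 1. Background and results

Let $T$ be an invertible measure-preserving transformation of a Lebesgue probability space $(X,\mu)$. We assume that $T$ is *aperiodic*: its periodic points form a null set. We do not assume ergodicity or finite entropy.

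For a measurable function $h:X\to\mathbb N=\{1,2,\dots\}$, write $h_i=h(T^ix)$. We call $h$ a *generator* if, outside a null set, the sequence $(h_i)_{i\in\mathbb Z}$ determines $x$. Throughout, "determines" means by a fixed rule that does not depend on $x$.

**Theorem 1** (Kalikow). *There is a measurable $h:X\to\mathbb N$ such that, outside an invariant null set:*

1. *if $h_{-1}=n$, then $h_{-n},\dots,h_{-1}$ determine $h_0$;*
2. *if $h_{1}=n$, then $h_{1},\dots,h_{n}$ determine $h_0$;*
3. *each of the sequences $(h_i)_{i<0}$ and $(h_i)_{i>0}$ determines $x$. In particular, $h$ is a generator.*

### Previous results

Rokhlin [8] and Parry [7] showed that there is a countable generator whose past determines its future. Kalikow [5, Theorem 1.1] strengthened this to a generator with property (1). In [5, §4] he also gave two variants. One has property (2) as well. In the other, the future says little about the past.

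Kalikow's proof has three stages.

- It takes a sequence of towers from Alpern's strengthening [1] of the Rokhlin lemma.
- Using these and the Borel–Cantelli lemma, it builds a function $f$ with $|f(Tx)-f(x)|\le1$ such that orbits visit each set $\{f>k\}$ with uniformly bounded gaps [5, Lemma 4.1].
- It defines $h$ by induction on the value of $f$, with each label encoding labels of lower level.

Short proofs are known for Alpern's theorem [4] and for Rokhlin's finite-entropy generator theorem [6], but neither result gives (1). Kalikow's theorem is recalled in [3]. I know of no earlier proof of it other than the original.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of the three stages above. It rests on two observations.

First, regard the points of $X$ as real numbers. The orbit segment from the last smaller point before $x$ to the first smaller point after $x$ is a finite window, and it lies inside the window of each of its endpoints. This replaces the towers.

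Second, the distance to an endpoint is defined before any label is chosen. It can therefore be written into the neighboring label as ordinary data, and no a priori bound on it is needed. This removes the bounded gaps, the slowly varying function and the induction.

Section 3 proves two extensions, neither of which is used for Theorem 1.

**Theorem 2.** *Let $T$ be a Borel automorphism of a standard Borel space, with no periodic points. Then there is a Borel $h$ for which (1)–(3) hold at every point.*

The existence of countable generators in the Borel setting goes back to Weiss [12].

**Theorem 3.** *In the measure-preserving setting, let $p:X\to\mathbb N$ be any generator. There is a generator $h$ satisfying (1) such that $p$ is a function of $h$ and*
$$\sigma(h_0,h_1,h_2,\dots)=\sigma(p_0,p_1,p_2,\dots)\quad\text{modulo null sets.}$$

Thus the future of $h$ says exactly as much about the past as the future of $p$ does. For example, if $p$ is a fair coin process, then $p_0$ is independent of $(h_1,h_2,\dots)$. Kalikow [5, §4, Examples 1–3] retains this backward randomness either after taking a product with an auxiliary system, or up to a small loss of entropy. Theorem 3 needs neither.

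### Sources of ideas

Storing a long block of a name in one symbol is the classical device behind countable generators. Giving a block a large number, so as to permit a long look back, is taken from [5]. Nearest smaller values and their nesting are standard in computer science [2, 11]. Ordering a space to select points on its orbits is familiar from the Slaman–Steel marker lemma [10]. The proof of Theorem 3 also uses Kalikow's idea of levels with bounded gaps, and the selection of window minima known as winnowing [9].

## 2. Proof of Theorem 1

After discarding a null set, we may assume that $X$ is a Borel subset of $[0,1)$ and that $T$ is a Borel bijection of $X$ with no periodic points.

**Step 1: nearest smaller points.** Put
$$a(x)=\min\{n\ge1:T^{-n}x<x\},\qquad b(x)=\min\{n\ge1:T^{n}x<x\}.$$
We claim that both are finite almost everywhere.

Let $E=\{b=\infty\}$. By Poincaré recurrence, almost every $x\in E$ returns to $E$, and also returns infinitely often to every interval $[0,q)$ with $q$ rational and $q>x$. No point can do both. Indeed, if $x,T^nx\in E$ with $n\geq1$, then $x<q<T^nx$ for some rational $q$, and the orbit avoids $[0,q)$ from time $n$ on.

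So $\mu(E)=0$. The same argument for $T^{-1}$ handles $a$. Discard all orbits on which $a$ or $b$ is ever infinite.

**Step 2: windows.** The *window* of $x$ and its *length* are
$$I(x)=\{T^ix:-a(x)\le i\le b(x)\},\qquad m(x)=a(x)+b(x).$$
Let $y=T^{-a(x)}x$ be its left endpoint. Every point of $I(x)$ other than the two endpoints is at least $x$, hence larger than $y$. So $b(y)\ge m(x)$, and therefore
$$I(y)\supset I(x),\qquad m(y)>m(x).\tag{N}$$

**Step 3: the partition.** For each point of $I(x)$, record its values of $a$ and $b$ and its first $m(x)$ binary digits:
$$\boxed{\;W(x)=\Big(a(T^ix),\ b(T^ix),\ \big\lfloor 2^{m(x)}\,T^ix\big\rfloor\Big)_{-a(x)\le i\le b(x)}\;}$$
The index set is part of the word. There are only countably many such words. List them, and give each in turn a label in $\mathbb N$ larger than all its entries and all earlier labels. Let $h(x)$ be the label of $W(x)$. Then $h$ is measurable, and $h(x)$ and $W(x)$ determine each other.

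**Step 4: prediction.** Suppose $h_{-1}=n$. Position 1 of the word $W(T^{-1}x)$ contains $a(x)$ and $b(x)$. So we know these two numbers, and $a(x)\le n$. Hence $h_{-a(x)}$ is among $h_{-n},\dots,h_{-1}$, and it gives us $W(y)$ for $y=T^{-a(x)}x$.

By (N), we can read $W(x)$ from $W(y)$: keep positions $0,\dots,m(x)$, subtract $a(x)$ from their indices, and keep only the first $m(x)$ binary digits of each point. This proves (1).

**Step 5: generation.** Let $x_0=x$, and let $x_{k+1}$ be the left endpoint of $I(x_k)$. By (N), $x\in I(x_k)$ and $m(x_k)>k$ for all $k$.

Suppose that $x'$ has the same symbols as $x$ at all negative times. For $k\ge1$, write $x_k=T^{-j}x$ with $j\ge1$. Then $W(T^{-j}x)=W(T^{-j}x')$, and position $j$ of this word shows that $|x-x'|<2^{-k}$. Since $k$ is arbitrary, $x=x'$.

The construction is symmetric in time. Using right endpoints in place of left endpoints gives (2) and the other half of (3). ∎

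Note that Step 4 reads at most two symbols: $h_{-1}$ and the symbol to which it points.

## 3. Complements

### Using every label

As in [5], the labeling in Step 3 may skip integers. If desired, every label can be made to occur with positive probability, as follows.

Discard the orbits that meet a null cell $\{W=w\}$, and label only the words that still occur. The proof used only that distinct words have distinct labels and that
$$h(x)\ge\max\{a(Tx),\,b(T^{-1}x)\}.$$
Call $x$ a *valley* if $x<Tx$ and $x<T^{-1}x$. This means that the maximum above is 1, which can be read from $W(x)$. So the words of valleys may receive any labels.

There are infinitely many such words. Start at a point with $m>k$, and move to a smaller orbit neighbor for as long as one exists. Each move increases $m$, by (N) or its mirror image. All moves go in the same direction, so Step 1 for the reversed order shows that on almost every orbit the walk stops. It stops at a valley with $m>k$.

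Now give the other words distinct, sufficiently large even labels. Assign all remaining positive integers bijectively to the words of valleys.

### Proof of Theorem 2

Steps 2–5 do not use the measure. It therefore suffices to find a Borel embedding of $X$ in $[0,1)$ for which $a$ and $b$ are finite everywhere.

Start with $X\subset[\tfrac12,1)$. Enumerate the countable family consisting of $\{a=\infty\}$, $\{b=\infty\}$, and the sets $X\cap[0,q)$ with $q$ rational. Call an orbit *transient* if it has a first or a last visit to some member of this family. The argument of Step 1 shows that $a$ and $b$ are finite on every other orbit.

On each transient orbit, take the earliest set in the enumeration that witnesses transience. Select the first visit to that set, or the last visit if there is no first. The selected points form a Borel set $Y$ that meets each transient orbit exactly once.

Fix a bijection $c:\mathbb Z\to\mathbb N$. For $y\in Y$ and $n\in\mathbb Z$, move the point $T^ny$ to $2^{-c(n)}y$. Leave all other points in place. This is a Borel injection, since the intervals $[2^{-j-1},2^{-j})$, $j\ge0$, are disjoint. Along each transient orbit, the new values are positive and tend to 0 in both directions. So $a$ and $b$ are now finite everywhere. ∎

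### Proof of Theorem 3

Let $\mathcal F=\sigma(p_0,p_1,\dots)$. The labels must now be $\mathcal F$-measurable, so we record an $\mathcal F$-measurable bound on the look-back distance instead of the distance itself. We discard invariant null sets as needed.

**An order that depends only on the future.** Let $u(x)\in[0,1)$ be the image of $(p_0,p_1,\dots)$ under a fixed Borel injection. For $n\ge1$, the set $F_n=\{u\circ T^n=u\}$ consists of the points whose forward $p$-name has period $n$. Since $TF_n\subset F_n$ and $T$ preserves $\mu$, almost every point of $F_n$ has its whole orbit in $F_n$. The full name of such a point has period $n$, so the point is periodic, because $p$ is a generator. Hence $\mu(F_n)=0$.

We may thus assume that $u$ is injective on every orbit. Define $a$, $b$ and $m=a+b$ as before, but comparing values of $u$. Step 1, with $\{u<q\}$ in place of $[0,q)$, shows that they are finite almost everywhere.

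**Levels.** Choose positive integers $n_1,n_2,\dots$ with $\mu\{m>n_k\}\le2^{-k}$, and put
$$S_k=\{x:m(T^{n_k}x)>n_k\}.$$
Whether $m(z)>n$ is decided by the values $u(T^iz)$ with $|i|\le n$. So $S_k\in\mathcal F$.

Among any $n$ consecutive points of an orbit, the one with smallest $u$ has $m>n$. So $S_k$ meets every run of $n_k$ consecutive points of an orbit.

Since $\mu(S_k)\le2^{-k}$, the Borel–Cantelli lemma shows that the $\mathcal F$-measurable function
$$f(x)=\sup\big(\{0\}\cup\{k:x\in S_k\}\big)$$
is finite almost everywhere.

**The partition.** Put $L_0=1$ and $L_k=L_{k-1}+n_k$, and define
$$V(x)=\big(p(T^ix),\,f(T^ix)\big)_{0\le i\le L_{f(x)}}.$$
This word contains $f(Tx)$. We can therefore label the words injectively so that the label $h(x)$ of $V(x)$ is at least $n_{f(Tx)+1}$.

The function $h$ is $\mathcal F$-measurable and determines $p$. So it is a generator, and $\sigma(h_0,h_1,\dots)=\mathcal F$ modulo null sets.

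**Prediction.** Suppose $h_{-1}=n$. From this symbol we read $k=f(x)$, and we have $n\ge n_{k+1}$. Let $j\geq1$ be least with $f(T^{-j}x)>k$. Since $S_{k+1}$ meets every run of $n_{k+1}$ consecutive points, $j\le n_{k+1}\le n$. So $h_{-n},\dots,h_{-1}$ determine both $j$ and $V(T^{-j}x)$. Finally,
$$L_{f(T^{-j}x)}\ge L_{k+1}\ge j+L_k,$$
so $V(x)$ is the subword of $V(T^{-j}x)$ in positions $j,\dots,j+L_k$. This proves (1). ∎
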